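\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title[Residual Torsion-Free Nilpotence and Pretzel Knots]{Residual Torsion-Free Nilpotence, Closed Subgroups and Pretzel Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson proved that the commutator subgroups of several families of pretzel knot groups are residually torsion-free nilpotent, using Mayland's technique and a long case analysis.
We give a short, uniform proof.
The two subgroups carried by the standard Seifert surface are written in terms of involutions, and a counting argument shows that they are closed in a pro-$\ell$ topology.
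The proof needs no prime power hypothesis. It applies to every genus one pretzel knot which is not two-bridge and whose Alexander polynomial is not monic.
\end{abstract}

\maketitle

\section{Introduction}

For a knot $J$ in $S^3$, write $M_J$ for its exterior, $\Delta_J$ for its Alexander polynomial, and $G$ for the commutator subgroup of $\pi_1(M_J)$.
A group is \emph{residually torsion-free nilpotent} if each of its nontrivial elements survives in some torsion-free nilpotent quotient.
For $G$, this property is of interest in the study of ribbon concordance \cite{Gor81} and bi-orderability \cite{LRR08}.

The property holds for fibered knots, since $G$ is then free \cite{Mag35}.
Mayland and Murasugi \cite{MayMur76} established it for pseudo-alternating knots when the leading coefficient of $\Delta_J$ is a prime power, and Johnson \cite{JohnA} established it for two-bridge knots.
For pretzel knots, Johnson proved the following two theorems.

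\begin{thm}[{\cite[Theorem 1.2]{JohnB}}]\label{johnson1}
Let $J=P(2p+1,2q+1,2r+1)$, where $1\leq q\leq r$ and $p\notin\{0,-1\}$, and suppose that the leading coefficient of $\Delta_J$ is a prime power.
Then $G$ is residually torsion-free nilpotent in each of these cases:
\begin{itemize}
\item $p\geq1$;
\item $q=1$;
\item $p=-2$, except for $P(-3,7,7)$ and $P(-3,5,R)$ with $5\leq R\leq 11$;
\item $p=-3$, except for $P(-5,7,R)$ with $11\leq R\leq25$, $P(-5,9,R)$ with $9\leq R\leq17$, and $P(-5,11,R)$ with $11\leq R\leq 13$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{JohnB}}]\label{johnson2}
For every integer $r$, the group $G$ of the knot $P(3,-3,\ldots,3,-3,2r+1)$ is residually torsion-free nilpotent.
\end{thm}

Johnson's proofs use theorems of Mayland \cite{May75} and Baumslag \cite{Baum69} to reduce to a \emph{free factor property} of the Seifert surface.
This property is then checked family by family with explicit Reidemeister--Schreier computations, and it fails for some of the knots.
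We replace it by a weaker condition, which can be checked for all parameters at once.

Let $k\geq3$ be odd. To the pretzel knot $J=P(2n_1+1,\ldots,2n_k+1)$ associate the integer
\begin{equation}\label{defN}
N=\prod_{i=1}^k(n_i+1)-\prod_{i=1}^k n_i .
\end{equation}
If $N\neq0$, it is the leading coefficient of $\Delta_J$ up to sign.

\begin{thm}\label{mainthm}
If no $n_i$ equals $0$ or $-1$, and $|N|\geq2$, then $G$ is residually torsion-free nilpotent.
\end{thm}

Theorem \ref{johnson1} is a special case of this.
So is Theorem \ref{johnson2} when $r\notin\{0,-1\}$, and one further paragraph handles those two values.
Theorem \ref{mainthm} also covers knots such as $P(-3,5,11)$ and $P(-3,7,7)$, where the free factor property fails, and $P(-5,5,5)$, where $N=-6$.

The proof has two parts.
First, $G$ is residually torsion-free nilpotent when $N\neq 0$ and the two push-offs of the Seifert surface carry subgroups which are closed in a pro-$\ell$ topology (Proposition \ref{criterion}).
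Second, each of these subgroups is either closed or dense (Lemma \ref{keylem}), and it is not dense if $\ell$ divides $N$.
Only standard facts about Seifert surfaces, groups acting on trees and free pro-$\ell$ groups are quoted.
In particular, we do not use the theorems of Mayland, Baumslag, or Mayland and Murasugi.

\subsection{Possible Generalizations}

Johnson conjectured that, for a genus one pretzel knot, $G$ is residually torsion-free nilpotent exactly when $\Delta_J\neq1$ \cite[Conjecture 1.5]{JohnB}.
For $k=3$ we have $\Delta_J(t)=Nt^2+(1-2N)t+N$, up to a unit.
If $N=0$, then $G$ is perfect.
If some $n_i$ is $0$ or $-1$, then $J$ is two-bridge and \cite{JohnA} applies.
Theorem \ref{mainthm} therefore reduces the conjecture to the case $N=\pm1$, of which $P(-3,5,5)$ is an example.
Our method says nothing there, since the subgroups are dense for every $\ell$.

\subsection{Application to Bi-Orderability}

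A knot group is bi-orderable if $G$ is residually torsion-free nilpotent and all roots of $\Delta_J$ are real and positive; see \cite{LRR08}, \cite[Theorem B]{CGW15}, and the formulation in \cite[Theorem 1.6]{JohnB}.
It is not bi-orderable if $\Delta_J$ has degree twice the genus and has no positive real root \cite[Theorem 2]{Ito}.
The roots of $Nt^2+(1-2N)t+N$ are positive for $N<0$ and non-real for $N>0$, so we obtain the following.

\begin{cor}
Let $J=P(2p+1,2q+1,2r+1)$ with $p,q,r\notin\{0,-1\}$ and $|N|\geq2$.
Then $\pi_1(M_J)$ is bi-orderable if and only if $N<0$.
\end{cor}

\subsection{Outline}

Section \ref{secprelim} proves the criterion for residual torsion-free nilpotence.
Section \ref{secpretzel} verifies it for pretzel knots and proves Theorems \ref{mainthm} and \ref{johnson1}.
Section \ref{sechigher} deduces Theorem \ref{johnson2}.

\section{Preliminaries on Closed Subgroups and Mayland's Technique}\label{secprelim}

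\subsection{The Pro-$\ell$ Topology}

Fix a prime $\ell$.
The \emph{pro-$\ell$ topology} on a group $\Gamma$ has the normal subgroups of $\ell$-power index as a neighborhood basis at $1$.
We write $\widehat\Gamma$ for the completion.
Open subgroups are closed, and the closure of a subgroup $A$ is the intersection of the groups $AU$ with $U$ open and normal.
If $U$ is an open subgroup of $\Gamma$ and $V\lhd U$ has $\ell$-power index in $U$, then $V$ is open in $\Gamma$.
(Shrink $U$ so that it is normal, and intersect the finitely many conjugates of $V$.)
Free groups are Hausdorff in this topology.

The next lemma is known from work of Ribes and Zalesskii \cite{RZ94} and of Margolis, Sapir and Weil \cite{MSW01}. We include its proof.

\begin{lem}\label{denselem}
Let $H$ be a finitely generated subgroup of a free group $X$, and let $C$ be its closure.
Every homomorphism $\phi:C\to\Z/\ell$ which vanishes on $H$ is zero.
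In particular, the rank of $C$ is at most the rank of $H$.
\end{lem}

\begin{proof}
Let $x\in C$.
In the Schreier graph of $C$ in $X$, let $\Lambda$ be the finite subgraph traced by the based loops reading $x$ and the generators of $H$.
Since $C$ is closed, there is an open normal subgroup $U$ for which the vertices of $\Lambda$ remain distinct as cosets of $CU$.
Then $\Lambda$ embeds in the Schreier graph of $CU$, so $\pi_1(\Lambda)$ is a free factor of $CU$.
Hence the restriction of $\phi$ to $\pi_1(\Lambda)$ extends to $\psi:CU\to\Z/\ell$.
The kernel of $\psi$ is open in $X$ and contains $H$, so it contains $C$.
Thus $\phi(x)=\psi(x)=0$.

It follows that $\operatorname{Hom}(C,\Z/\ell)$ injects into $\operatorname{Hom}(H,\Z/\ell)$, which gives the rank bound.
\end{proof}

Let $\Phi$ be a free pro-$\ell$ group with basis $x_1,\ldots,x_d$.
We need two standard facts \cite[I.1.5 and I.4.2]{SerreG}.
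First, elements of $\Phi$ which are linearly independent in $\Phi/[\Phi,\Phi]\Phi^\ell$ extend to a basis.
Second, the Magnus map $x_j\mapsto1+\xi_j$ embeds $\Phi$ in the units of the noncommutative power series ring $\Z_\ell\langle\langle\xi_1,\ldots,\xi_d\rangle\rangle$.

Let $\deg x\geq1$ be the lowest degree of a nonzero term of $x-1$. It is infinite only for $x=1$.
Multiplying series gives, for every integer $e\neq0$,
\begin{equation}\label{degrees}
\deg xy\geq\min(\deg x,\deg y),\quad \deg x^e=\deg x,\quad \deg[x,y]\geq\deg x+\deg y .
\end{equation}

\begin{lem}\label{deglem}
Let $f:\Phi\to\Phi'$ be a continuous homomorphism of free pro-$\ell$ groups of the same finite rank.
If the induced map $f_{\mathrm{ab}}$ of abelianizations has nonzero determinant, then $f$ preserves degrees. In particular, $f$ is injective.
\end{lem}

\begin{proof}
The map $f$ is induced by the substitution $\xi_j\mapsto f(x_j)-1$, whose linear part is $f_{\mathrm{ab}}$.
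If $\deg x=n$, the substitution acts on the degree $n$ part of $x-1$ by $f_{\mathrm{ab}}^{\otimes n}$, up to terms of higher degree.
This tensor power is injective.
\end{proof}

\subsection{A Variant of Mayland's Technique}

Let $S$ be a genus $g$ Seifert surface for $J$ such that $X=\pi_1(S^3\setminus S)$ is free, necessarily of rank $2g$.
Put $F=\pi_1(S)$.
Pushing loops off the two sides of $S$ gives homomorphisms $i^+_*,i^-_*:F\to X$, with images $H$ and $K$.
In suitable bases their abelianizations are a Seifert matrix $S_+$ and its transpose $S_-$.
Up to a unit, $\det(S_+-tS_-)$ is $\Delta_J(t)$, and its value at $t=1$ is $\pm1$.

\begin{prop}\label{criterion}
Suppose that $\det S_+\neq0$ and that, for some prime $\ell$, both $H$ and $K$ are closed in the pro-$\ell$ topology of $X$.
Then $G$ is residually torsion-free nilpotent.
\end{prop}

The plan of exhausting $G$ by finite amalgams is Mayland's \cite{May75}, and Step 4 below is modeled on \cite{Baum69}.
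Steps 1 and 2 parallel the treatment of cyclic amalgams by Jaikin-Zapirain and Morales \cite{JZM}.
Step 3 is a form of the classical separability argument for amalgams; compare \cite{Baum63,Hig64}.

\begin{proof}
Since $\det S_\pm\neq0$, the groups $H$ and $K$ are free of rank $2g$, so the maps $i^\pm_*$ are injective.
Let $X_n$, $H_n$, $K_n$ be copies of $X$, $H$, $K$ indexed by $n\in\Z$.
By van Kampen's theorem for the infinite cyclic cover of $M_J$ (see \cite{BroCro66}), $G$ is the ascending union of the groups
\[
Z_m=X_{-m}\underset{F}{*}X_{1-m}\underset{F}{*}\cdots\underset{F}{*}X_m ,
\]
in which $H_n$ is identified with $K_{n+1}$.

\smallskip
\noindent\emph{Step 1: $\widehat Z_m$ is a free pro-$\ell$ group of rank $2g$.}
The group $Z_m$ has $2g(2m+1)$ generators and the $4gm$ relators $i^+_*(y)_n\,i^-_*(y)_{n+1}^{-1}$, where $y$ runs over a basis of $F$ and $-m\leq n<m$.
Record the index $n$ by $t^n$.
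A linear dependence modulo $\ell$ among the abelianized relators is then a nonzero row vector $w$ over $\F_\ell[t^{\pm1}]$ with $w(S_+-tS_-)=0$.
There is no such vector, because the determinant is nonzero at $t=1$.
So the relators are part of a basis of the free pro-$\ell$ group on the generators, and the claim follows.

\smallskip
\noindent\emph{Step 2: for $|n|\leq m$, the maps $\widehat X_n\to\widehat Z_m\to\widehat Z_{m+1}$ preserve degrees and are injective.}
The matrices $S_\pm$ are invertible over $\Q$.
The same presentation therefore shows that each $X_n\to Z_m$ is an isomorphism on $H_1(\,\cdot\,;\Q)$, and hence so is $Z_m\to Z_{m+1}$.
Now apply Lemma \ref{deglem}.

\smallskip
\noindent\emph{Step 3: $Z_m\to\widehat Z_m$ is injective.}
Let $T$ be the Bass--Serre tree of $Z_m$.
We claim that two distinct edges $e,e'$ at a common vertex lie in different orbits of some open normal subgroup $U$ of $Z_m$.
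This is clear unless $e'=he$ for some $h\in Z_m$.
In that case $h$ fixes the common vertex, because $Z_m\backslash T$ is a segment.
After translating, we may assume that the stabilizer $A$ of $e$ is $H_n$ or $K_n$, and that $h\in X_n\setminus A$.
By hypothesis, $h$ lies outside the closure of $A$ in $\widehat X_n$.
This closure is compact and $\widehat X_n$ embeds in $\widehat Z_m$, so $h$ also lies outside the closure of $A$ in $\widehat Z_m$.
Thus $h\notin UA$ for some $U$, which means that $e'\notin Ue$.

Now suppose that $z\neq1$ lies in every open subgroup of $Z_m$.
By Step 2, $z\notin X_0$, so $z$ moves the vertex $v$ with stabilizer $X_0$.
By the claim, there is an open normal subgroup $U$ such that the geodesic from $v$ to $zv$ projects to a path without backtracking in $U\backslash T$.
This path is a loop, since $z\in U$.
Hence $z$ has nontrivial image under the natural homomorphism from $U$ to the free group $\pi_1(U\backslash T)$.
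So some normal subgroup of $\ell$-power index in $U$ omits $z$.
That subgroup is open in $Z_m$, a contradiction.

\smallskip
\noindent\emph{Step 4: conclusion.}
For $z\in G$, define $\deg z$ in any $\widehat Z_m$ with $z\in Z_m$.
This does not depend on $m$ by Step 2, and it is finite for $z\neq1$ by Step 3.
By \eqref{degrees}, the sets $G_j=\{z\in G:\deg z\geq j\}$ form a central series of $G$, and each $G/G_j$ is torsion-free and nilpotent.
The intersection of the $G_j$ is trivial.
\end{proof}

\section{Odd Pretzel Knots}\label{secpretzel}

Let $J=P(2n_1+1,\ldots,2n_k+1)$ with $k\geq3$ odd, and read indices modulo $k$.
Its standard Seifert surface $S$ consists of an upper and a lower disk in the projection sphere, joined by $k$ bands. The $i$th band has $2n_i+1$ half twists.

\subsection{The Subgroups $H$ and $K$}

The surface $S$ has a spine in the projection sphere with two vertices and $k$ edges.
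Number the complementary regions of the spine so that band $i$ lies between regions $i$ and $i+1$.
Then $S^3\setminus S$ is homotopy equivalent to a graph with one vertex in front of the sphere, one vertex behind it, and one edge through each region.
Write $s_i$ for a passage through region $i$ in either direction.
This identifies $X$, based in front, with the subgroup of words of even length in
\[
W=\langle s_1,\ldots,s_k\mid s_1^2,\ldots,s_k^2\rangle .
\]

Push the core of band $i$ off $S$, on the side which faces front along the upper disk.
The resulting arc passes alternately through regions $i$ and $i+1$, once for each half twist, and the sign of the twisting decides which region comes first.
The push-off on the other side starts behind the sphere and uses the two regions in the opposite order.
With the appropriate sign convention (the other one describes the mirror image, which has the same group), the two arcs read
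\[
\tau_i=(s_is_{i+1})^{n_i}s_i
\qquad\text{and}\qquad
\tau_i'=(s_{i+1}s_i)^{n_i}s_{i+1}.
\]
These are involutions of length $|2n_i+1|$ in the infinite dihedral group $D_i=\langle s_i,s_{i+1}\rangle$.
The group $F$ is generated by loops going down one band and up another.
Carrying the rear base point to the front through region $2$, we get
\begin{equation}\label{handk}
H=\langle\tau_i\tau_j:1\leq i,j\leq k\rangle,\qquad
K=s_2\,\langle\tau_i'\tau_j':1\leq i,j\leq k\rangle\, s_2 .
\end{equation}

For $k=3$ this agrees with the description of Crowell and Trotter \cite{CroTrot63} used in \cite[(3.1)]{JohnB}.
Indeed, with $(n_1,n_2,n_3)=(p,r,q)$, $a=s_2s_1$ and $b=s_2s_3$,
\begin{align*}
\tau_3\tau_1&=(b^{-1}a)^{q+1}a^p, & s_2\tau_3'\tau_1's_2&=(ab^{-1})^qa^{p+1},\\
\tau_2\tau_3&=b^{r+1}(a^{-1}b)^q, & s_2\tau_2'\tau_3's_2&=b^r(ba^{-1})^{q+1}.
\end{align*}

Counting passages with signs identifies $X/[X,X]$ with the lattice $L\subset\Z^k$ of vectors with coordinate sum zero.
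The arc $\tau_i$ is counted by $(n_i+1)e_i-n_ie_{i+1}$.
The endomorphism of $\Z^k$ sending each $e_i$ to this vector has determinant $N$.
It preserves coordinate sums, so its restriction to $L$ also has determinant $N$, and it maps $L$ onto the image of $H$.
Therefore
\begin{equation}\label{detN}
\det S_+=\det S_-=\pm N .
\end{equation}

\subsection{The Subgroups are Closed or Dense}

\begin{lem}\label{keylem}
For each $i$, let $\tau_i\in D_i$ be an involution other than $s_i$ and $s_{i+1}$, and let $H=\langle\tau_i\tau_j:1\leq i,j\leq k\rangle$.
For every prime $\ell$, the closure of $H$ in the pro-$\ell$ topology of $X$ is either $H$ or $X$.
\end{lem}

\begin{proof}
Let $C$ be the closure, and assume that $C\neq X$.
Conjugation by $\tau_1$ is an automorphism of $X$ preserving $H$, so it preserves $C$.
Hence $\widetilde C=C\cup C\tau_1$ is a proper subgroup of $W$. It contains every $\tau_i$, and its even part is $C$.

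Let $\Sigma$ be the graph whose vertices are the right cosets of $\widetilde C$ in $W$, with an edge labeled $s_i$ joining $u$ and $us_i$ whenever these are distinct.
Choose a spanning tree, and let $w_u$ be the word read along it from the base vertex $\widetilde C$ to $u$.
Put
\[
\R=\{w_us_iw_u^{-1}: us_i=u\}.
\]
By the graph form of the Kurosh subgroup theorem \cite[I.5]{SerreT}, $\widetilde C$ is the free product of $\pi_1(\Sigma)$ and the groups of order two generated by the elements of $\R$.
We make three observations.

\smallskip
\noindent(a) \emph{$\Sigma$ is a tree.}
Otherwise $\widetilde C$ maps onto $\Z$.
Such a map kills the involutions $\tau_i$, so it kills $H$ and maps $C$ onto $\Z$.
Reducing modulo $\ell$ contradicts Lemma \ref{denselem}.

\smallskip
\noindent(b) \emph{$|\R|\leq k$.}
By (a), $\widetilde C$ is a free product of $|\R|$ groups of order two, each generated by a word of odd length.
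Its even part $C$ is thus free of rank $|\R|-1$.
Since $H$ is generated by the $k-1$ elements $\tau_1\tau_j$ with $j\neq1$, Lemma \ref{denselem} gives $|\R|-1\leq k-1$.

\smallskip
\noindent(c) \emph{$\tau_i$ lies in the group generated by $\R\cap D_i$.}
Spell $\tau_i=c_1\cdots c_n$ with letters $c_j\in\{s_i,s_{i+1}\}$, and put $u_j=\widetilde Cc_1\cdots c_j$, so that $u_0=u_n=\widetilde C$. Then
\[
\tau_i=\prod_{j=1}^n w_{u_{j-1}}c_jw_{u_j}^{-1}.
\]
Because $\Sigma$ is a tree, each factor is trivial or belongs to $\R$.
For the same reason, the geodesic from $u_0$ to $u_j$ uses only edges of the walk $u_0,\ldots,u_j$, so each $w_{u_j}$ lies in $D_i$.

\smallskip
Now we count. Let
\[
I=\{i:s_i\in\R\},\qquad \R_i=(\R\cap D_i)\setminus\{s_i,s_{i+1}\}.
\]
The reduced word of an element of $\R_i$ involves exactly the letters $s_i$ and $s_{i+1}$, so the sets $\R_i$ are pairwise disjoint. By (b),
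\begin{equation}\label{count}
|I|+\sum_{i=1}^k|\R_i|\leq k .
\end{equation}
Since $\tau_i\notin\{1,s_i,s_{i+1}\}$, observation (c) shows that $\R_i$ is nonempty unless both $i$ and $i+1$ lie in $I$.
In particular, $I$ and the sets $\R_i$ with $i\notin I$ already contribute at least $k$ to \eqref{count}.
The set $I$ does not contain every index, because $\widetilde C\neq W$.
If $I$ were nonempty, some $i\in I$ would have $i+1\notin I$, and this $\R_i$ would violate \eqref{count}.

So $I$ is empty, each $\R\cap D_i$ is a single involution, and these exhaust $\R$.
By (c), that involution is $\tau_i$.
Thus $\widetilde C=\langle\tau_1,\ldots,\tau_k\rangle$, and $C=H$.
\end{proof}

\subsection{Proofs of Theorems \ref{mainthm} and \ref{johnson1}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose a prime $\ell$ dividing $N$.
By \eqref{detN}, each of $H$ and $K$ lies in the kernel of a surjection $X\to\Z/\ell$, so neither is dense.
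As $n_i\notin\{0,-1\}$, the involutions $\tau_i$ and $\tau_i'$ have length at least three.
Conjugation by $s_2$ is an automorphism of $X$, so Lemma \ref{keylem} and \eqref{handk} show that both $H$ and $K$ are closed.
Since $\det S_+\neq0$, Proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{johnson1}]
None of $p,q,r$ is $0$ or $-1$, so we only need $|N|\geq2$.
This is immediate if the leading coefficient is, up to sign, a positive power of a prime.
To allow $1$ as a prime power too, we check that it holds for every knot listed.

If $p\geq1$, then $N\geq7$.
If $q=1$ and $p\leq-2$, then $N=(p+2)(r+2)-2\leq-2$.
If $p=-2$, then $N=(q-1)(r-1)-2$, and $|N|\leq1$ only for $P(-3,5,R)$ with $R=5,7,9$.
If $p=-3$, then $N=(q-2)(r-2)-6$, and $|N|\leq1$ only for $P(-5,9,11)$ and for $P(-5,7,R)$ with $R=15,17,19$.
These seven knots are all excluded in the statement.
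\end{proof}

\section{Higher Genus Pretzel Knots}\label{sechigher}

\begin{proof}[Proof of Theorem \ref{johnson2}]
Write $k=2g+1$. Then \eqref{defN} gives $N=(-2)^g$, so Theorem \ref{mainthm} applies unless $r\in\{0,-1\}$.

For these two values, $\tau_k$ has length one and every other $\tau_i$ has length three.
Reversing the numbering if necessary, assume that $\tau_k=s_k$.
Let $E_j$ be the even part of $\langle\tau_1,\ldots,\tau_{j-1},s_j,\ldots,s_k\rangle$, so that $X=E_1\geq\cdots\geq E_k=H$.
For $j<k$, the group $E_j$ is generated by the $k-1$ elements $ys_{j+1}$, where $y$ runs over the listed involutions other than $s_{j+1}$.
These form a free basis, because the image of $H$ in $X/[X,X]$ already has rank $k-1$.
To pass to $E_{j+1}$, we replace the basis element $x=s_js_{j+1}$ by $\tau_js_{j+1}$, which is $x^2$ or $x^{-1}$.
So $E_{j+1}$ is a free factor, and hence a retract, of a subgroup of index at most two in $E_j$.
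It is therefore closed in the pro-$2$ topology of $E_j$, and it inherits its own pro-$2$ topology from $E_j$.
By induction, $H$ is closed in $X$.
The same argument applies to the $\tau_i'$ and $K$, and Proposition \ref{criterion} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baum63}
G. Baumslag, \emph{On the residual finiteness of generalised free products of nilpotent groups}, Trans. Amer. Math. Soc. 106 (1963), 193--209.

\bibitem{Baum69}
G. Baumslag, \emph{Groups with the same lower central sequence as a relatively free group. II. Properties}, Trans. Amer. Math. Soc. 142 (1969), 507--538.

\bibitem{BroCro66}
E. M. Brown and R. H. Crowell, \emph{The augmentation subgroup of a link}, J. Math. Mech. 15 (1966), 1065--1074.

\bibitem{CGW15}
I. M. Chiswell, A. M. W. Glass and J. S. Wilson, \emph{Residual nilpotence and ordering in one-relator groups and knot groups}, Math. Proc. Cambridge Philos. Soc. 158 (2015), 275--288.

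\bibitem{CroTrot63}
R. H. Crowell and H. F. Trotter, \emph{A class of pretzel knots}, Duke Math. J. 30 (1963), 373--377.

\bibitem{Gor81}
C. McA. Gordon, \emph{Ribbon concordance of knots in the 3-sphere}, Math. Ann. 257 (1981), 157--170.

\bibitem{Hig64}
G. Higman, \emph{Amalgams of $p$-groups}, J. Algebra 1 (1964), 301--305.

\bibitem{Ito}
T. Ito, \emph{Alexander polynomial obstruction of bi-orderability for rationally homologically fibered knot groups}, arXiv:1609.03673.

\bibitem{JZM}
A. Jaikin-Zapirain and I. Morales, \emph{Parafree graphs of groups with cyclic edge groups}, arXiv:2110.11655.

\bibitem{JohnA}
J. Johnson, \emph{Residual torsion-free nilpotence, bi-orderability and two-bridge links}, arXiv:1912.08947.

\bibitem{JohnB}
J. Johnson, \emph{Residual torsion-free nilpotence, bi-orderability and pretzel knots}, arXiv:2008.13353.

\bibitem{LRR08}
P. A. Linnell, A. H. Rhemtulla and D. Rolfsen, \emph{Invariant group orderings and Galois conjugates}, J. Algebra 319 (2008), 4891--4898.

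\bibitem{Mag35}
W. Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring}, Math. Ann. 111 (1935), 259--280.

\bibitem{MSW01}
S. Margolis, M. Sapir and P. Weil, \emph{Closed subgroups in pro-$\mathbf V$ topologies and the extension problem for inverse automata}, Internat. J. Algebra Comput. 11 (2001), 405--445.

\bibitem{May75}
E. J. Mayland, Jr., \emph{The residual finiteness of the classical knot groups}, Canad. J. Math. 27 (1975), 1092--1099.

\bibitem{MayMur76}
E. J. Mayland, Jr. and K. Murasugi, \emph{On a structural property of the groups of alternating links}, Canad. J. Math. 28 (1976), 568--588.

\bibitem{RZ94}
L. Ribes and P. A. Zalesskii, \emph{The pro-$p$ topology of a free group and algorithmic problems in semigroups}, Internat. J. Algebra Comput. 4 (1994), 359--374.

\bibitem{SerreG}
J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{SerreT}
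J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
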